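\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Non-Liftable Small Resolutions: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Cynk--van Straten criterion for the
non-liftability of small resolutions of rigid nodal threefolds. It uses
Hartogs extension from the smooth locus and the chain rule at one point, and
needs no cohomology of the resolution. We also extend the criterion to all
isolated hypersurface singularities of dimension three.
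\end{abstract}

\section{Introduction}

The first Calabi-Yau threefolds that do not lift to characteristic zero are
due to M.~Hirokado \cite{Hirokado} and S.~Schr\"oer \cite{Schroeer}. S.~Cynk
and D.~van Straten obtained further ones from a general criterion
(\cite{CvS}, Theorem 4.3 and Corollary 4.4): if a family with smooth generic
fibre specializes to a rigid nodal threefold $X$, and $\pi:Y\lra X$ is a small
resolution, then $Y$ has no lifting over the base of the family. The criterion
was applied again in \cite{CS} and \cite{LS}. For particular examples one can
argue instead from the vanishing of the third Betti number, \cite{Schoen},
\cite{BCCO}.

The proof in \cite{CvS} starts from Friedman's computation \cite{Friedman} of
the sheaves $R^i\pi_*\cO_Y$ and $R^i\pi_*\Theta_Y$. The first of these allows a
lifting of $Y$ to be blown down to a flat lifting of $X$, by a theorem going
back to Burns and Wahl \cite{BW}. The second shows that the resolution of a
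node has only one lifting. This identifies the blow-down near the nodes and
shows that it stays singular. The later treatments known to us, \cite{LS},
\S2.2 and \cite{Takayama}, \S4.1.2, rest on the same argument.

In this note we prove the criterion without these computations, the
blowing-down theorem or the local uniqueness statement. We keep from
\cite{CvS} the plan of playing the rigidity of $X$ against the persistence of
a node, and carry it out in two steps. First, the smooth locus of $X$ is rigid,
by an observation of Schlessinger \cite{Schlessinger}. So any liftings of $X$
and $Y$ agree there, and Hartogs' theorem gives a map between them. Second,
such a map is ruled out by looking at {\em one point} of $Y$. The reason is
plain when the family has the local equation
\[ xy-zt=q \]
with $q$ in the base ring. At a suitable point of the exceptional curve, $x$
and $t$ are two of the three local coordinates of $Y$, and hence of its
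lifting. Putting $x=t=0$ gives $q=0$.

Sections 2--4 contain the complete proof. Section 5 is a supplement on
singularities other than nodes. We do not revisit the constructions of the
examples in \cite{CvS}.

\section{Generalities on Rigidity and Depth}

Throughout, $k$ is a field and $B$ is an artinian local ring with residue field
$k$. Schemes are of finite type over their base. A {\em lifting} of a
$k$-scheme $W$ over $B$ is a flat $B$-scheme $W_B$ whose closed fibre is
identified with $W$. Isomorphisms of liftings are required to be the identity
on $W$.

A {\em first order deformation} of $W$ is a square-zero extension of sheaves of
$k$-algebras
\[ 0\lra \cO_W\lra \cO'\lra \cO_W\lra 0 . \]
It is {\em trivial} if $\cO'\lra\cO_W$ has a $k$-algebra section. These
extensions are classified by the group $\T^1(W/k)$ (\cite{Illusie}, III 1.2.3).
As in \cite{CvS}, we call $W$ {\em rigid} if this group vanishes, that is, if
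all first order deformations are trivial.

We use two textbook theorems.

\begin{theorem}[\cite{SGA1}, Expos\'e III, \S6]\label{smooth}
If $U$ is smooth over $k$, its first order deformations are classified by
$H^1(U,\Theta_U)$. If this group vanishes, any two liftings of $U$ over $B$ are
isomorphic.
\end{theorem}

\begin{theorem}[Hartogs extension; \cite{LC}, 1.9 and 3.8]\label{hartogs}
Let $W$ be a Cohen-Macaulay scheme and $j:U\hookrightarrow W$ the complement of
a closed subset of codimension at least $c$. If $c\ge2$, then
$j_*\cO_U=\cO_W$. If $c\ge 3$, then also $R^1j_*\cO_U=0$.
\end{theorem}

\section{Lifting the Resolution Map}

Let $X$ be a Cohen-Macaulay threefold over $k$ whose singular set $\Sigma$ is
finite, and put $U=X\setminus\Sigma$. Let $\pi:Y\lra X$ be a {\em small
resolution}: $Y$ is smooth, and $\pi$ is proper and birational with exceptional
set of codimension at least two. Over $U$ the Jacobian determinant of $\pi$
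vanishes on no divisor, hence nowhere, so $\pi$ is an isomorphism there. We
thus have open immersions
\[ i:U\hookrightarrow Y,\qquad j=\pi\circ i:U\hookrightarrow X, \]
whose complements have codimension at least two and three respectively.

The next statement is due to Schlessinger \cite{Schlessinger}. We include its
proof.

\begin{proposition}\label{open}
If $X$ is rigid, then $H^1(U,\Theta_U)=0$.
\end{proposition}

\begin{proof}
Let $\cO'$ be a first order deformation of $U$. By Theorem \ref{hartogs},
applying $j_*$ gives an exact sequence
\[ 0\lra\cO_X\lra j_*\cO'\lra\cO_X\lra R^1j_*\cO_U=0 . \]
This is a first order deformation of $X$, so it is trivial. Its restriction to
$U$ is $\cO'$, which is therefore trivial too.
\end{proof}

\begin{proposition}\label{map}
Suppose that $X$ is rigid, and let $X_B$ and $Y_B$ be any liftings of $X$ and
$Y$ over $B$. Then $\pi$ extends to a $B$-morphism $Y_B\lra X_B$.
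\end{proposition}

\begin{proof}
By Proposition \ref{open} and Theorem \ref{smooth}, we may identify the
restrictions of $X_B$ and $Y_B$ to $U$. Call this lifting $U_B$.

Theorem \ref{hartogs} gives $\cO_Y=i_*\cO_U$. By flatness, a composition series
of $B$ induces a finite filtration of $\cO_{Y_B}$ with quotients $\cO_Y$. So
the five lemma gives $\cO_{Y_B}=i_*\cO_{U_B}$. Restriction of functions to $U$
is now a homomorphism of sheaves of $B$-algebras
\[ \cO_{X_B}\lra j_*\cO_{U_B}=\pi_*i_*\cO_{U_B}=\pi_*\cO_{Y_B}. \]
Its reduction $\cO_X\lra\pi_*\cO_Y$ agrees with $\pi^*$ on $U$, hence
everywhere. Together with the continuous map $\pi$, it is the required
morphism.
\end{proof}

\section{Liftings near a Node}

Let $P\in X$ be a {\em node}, so that
$\widehat\cO_{X,P}=k[[x,y,z,t]]/(xy-zt)$. Its two small resolutions are the
blow-ups of the ideals $(x,z)$ and $(x,t)$, \cite{Atiyah}. Exchanging $z$ and
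$t$ if necessary, we may assume that $Y$ induces the first. It has the chart
$z=sx$, $y=st$, whose origin is a point $Q\in Y$ over $P$ with
\[ \widehat\cO_{Y,Q}=k[[x,t,s]] . \]
Nothing else about the local structure of $Y$ will be used.

Let $\cX$ be flat over a complete noetherian local ring $(A,\m)$, with closed
fibre $X$. Lift $x,y,z,t$ to $\widehat\cO_{\cX,P}$. Flatness and Nakayama's
lemma give a presentation
\begin{equation}\label{pres}
\widehat\cO_{\cX,P}=A[[x,y,z,t]]/(f),\qquad f\equiv xy-zt \pmod{\m}.
\end{equation}
Let $J=(f_x,f_y,f_z,f_t)\subset\widehat\cO_{\cX,P}$ be the ideal of partial
derivatives.

\begin{proposition}\label{local}
Let $B=A/\m^n$ and let $Y_B$ be a lifting of $Y$ over $B$. If $\pi$ extends to
a $B$-morphism $Y_B\lra\cX\otimes_AB$, then $J\cap A\subset\m^n$.
\end{proposition}

\begin{proof}
The ring $C=\widehat\cO_{Y_B,Q}$ is flat over $B$ and reduces to $k[[x,t,s]]$.
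So it is the power series ring over $B$ on any three elements that reduce to a
coordinate system of $k[[x,t,s]]$.

Pull back $x,y,z,t$ to $C$ and choose a lift of $s$. Then $C=B[[x,t,s]]$, and
$y,z$ are elements of this ring with $f(x,y,z,t)=0$. Differentiating this
identity with respect to $x$ and $t$ gives
\[
f_x+f_y\frac{\partial y}{\partial x}+f_z\frac{\partial z}{\partial x}=0,
\qquad
f_t+f_y\frac{\partial y}{\partial t}+f_z\frac{\partial z}{\partial t}=0 .
\]
Hence $JC=(f_y,f_z)$. Modulo $\m$ we have $f_y\equiv x$ and $f_z\equiv -t$, so
that also $C=B[[f_y,f_z,s]]$. Thus $C/JC=B[[s]]$, and an element of $J\cap A$
must be zero in $B$.
\end{proof}

We can now prove the criterion. The statement spells out the standing
assumptions of \cite{CvS}: the base is noetherian, the family is flat and of
finite type, and there is at least one node.

\begin{theorem}[Cynk--van Straten]\label{main}
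Let $(A,\m)$ be a complete noetherian local domain, $k=A/\m$, and $K$ the field
of fractions of $A$. Let $\cX$ be a flat $A$-scheme such that
\begin{enumerate}
\item[1)] $\cX\otimes_AK$ is smooth over $K$;
\item[2)] $X=\cX\otimes_Ak$ is a rigid singular threefold whose singular points
are nodes.
\end{enumerate}
Then a small resolution $Y$ of $X$ has no lifting over $A/\m^n$ for large $n$.
In particular it has no lifting over $A$, not even a formal one.
\end{theorem}

\begin{proof}
Fix a node $P$. Let $F\subset\cO_{\cX,P}$ be the third Fitting ideal of
$\Omega_{\cX/A}$, which defines the locus where this module needs more than
three generators. Near $P$ the fibres of $\cX$ have dimension at most three. So
by 1) the ideal $F$ becomes the unit ideal after tensoring with $K$, and
therefore contains a non-zero element $a\in A$. Over the ring (\ref{pres}), the
module $\Omega_{\cX/A}$ has generators $dx,dy,dz,dt$ and the single relation
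$df$. Hence $F$ generates $J$, and $a\in J$.

If $Y$ lifts over $A/\m^n$, then $\pi$ extends by Proposition \ref{map}, and
$a\in\m^n$ by Proposition \ref{local}. Since $\bigcap_n\m^n=0$, this is
impossible for large $n$.
\end{proof}

\begin{corollary}\label{zero}
For $A=\Z_p$, the threefold $Y$ of Theorem \ref{main} does not lift to
characteristic zero. More precisely, let $R$ be a noetherian local ring with
residue field $k'$ of characteristic $p$, in which $p$ is not nilpotent. Then
$Y\otimes k'$ has no formal lifting over $R$.
\end{corollary}

\begin{proof}
Choose a prime ideal $\mathfrak p\subset\widehat R$ not containing $p$. Then
$A'=\widehat R/\mathfrak p$ is a complete local domain containing $\Z_p$, and a
formal lifting over $R$ induces one over $A'$. But Theorem \ref{main} applies
to $\cX\otimes_{\Z_p}A'$, because smoothness is preserved by base change and
$\T^1(X\otimes k'/k')=\T^1(X/k)\otimes k'=0$.
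\end{proof}

\begin{remark}
1) The proof excludes a lifting over $A/\m^n$ as soon as
$J\cap A\not\subset\m^n$. For $A=\Z_p$ and $f=xy-zt-p$ we have
$p=xf_x+zf_z\in J$, so $Y$ does not lift modulo $p^2$. This is the situation of
\cite{CvS}, \S5.1 and \cite{LS}, \S2.2.

2) The proof also applies when $\cX$, $Y$ and the liftings are quasi-separated
algebraic spaces, as in \cite{CvS}, \S6. One takes the sheaves of Sections 2
and 3 on the small \'etale site, which is unchanged by nilpotent thickenings
and on which Theorems \ref{smooth} and \ref{hartogs} hold as stated. The
computations of the present section take place in \'etale neighbourhoods of
$P$ and $Q$, which are schemes.
\end{remark}

\section{Other Hypersurface Singularities}

A second use of Hartogs extension makes even the chart at $Q$ unnecessary. The
resulting argument needs no description of the singularity or of its small
resolutions. In particular it covers nodes that take the form $xy-zt$ only
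after an extension of $k$.

\begin{theorem}\label{hyp}
Theorem \ref{main} and Corollary \ref{zero} remain true with isolated
hypersurface singularities in place of nodes.
\end{theorem}

\begin{proof}
Let $P$ be a singular point of $X$, and embed a neighbourhood of $P$ in $\cX$
into $\mathbb A^N_A$. As $\Omega_{X/k}$ needs four generators at $P$, there are
$N-4$ equations of $\cX$ with independent differentials at $P$. Near $P$ they
define a smooth $A$-scheme $M$ with \'etale coordinates $x_1,\dots,x_4$. The
reduced threefold $X$ is a divisor in $M\otimes k$, so flatness and Nakayama's
lemma give $\cO_{\cX,P}=\cO_{M,P}/(f)$. Write $df=\sum f_\nu\,dx_\nu$. The
$f_\nu$ vanish at $P$ and generate the third Fitting ideal of
$\Omega_{\cX/A}$. As before, this ideal contains a non-zero $a\in A$.

Suppose that $Y$ has a lifting $Y_B$ over $B=A/\m^n$. It suffices to show that
$a=0$ in $B$. Proposition \ref{map} gives a morphism $Y_B\lra\cX$ extending
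$\pi$. Choose any point $Q$ over $P$, and put $C=\cO_{Y_B,Q}$ and
$I=(f_1,\dots,f_4)C$.

We claim that every relation $\sum g_\nu f_\nu=0$ in $C/\m C=\cO_{Y,Q}$ lifts
to a relation in $C$. Work in a neighbourhood of $Q$ in $Y$ on which the
relation holds. Away from $\pi^{-1}(\Sigma)$, the map $\pi$ identifies $Y$ with
the smooth part of the hypersurface $f=0$. There the relation says that there
is a vector field $\theta$ with $\theta(x_\nu)=g_\nu$. Since $\Theta_Y$ is
locally free, $\theta$ extends across $\pi^{-1}(\Sigma)$ by Theorem
\ref{hartogs}, and the equalities $\theta(x_\nu)=g_\nu$ persist. Since $Y_B$ is
smooth over $B$, the field $\theta$ lifts to a $B$-derivation $\theta'$ of $C$.
The chain rule gives $\sum\theta'(x_\nu)f_\nu=\theta'(f)=0$, which is the
required lift.

We conclude by the usual criterion for flatness in terms of lifting relations.
If $\sum c_\nu f_\nu\in\m C$, then by subtracting a relation in $C$ we can
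arrange that all $c_\nu\in\m C$. So $I\cap\m C=\m I$. As $C$ is flat over $B$,
this means $\operatorname{Tor}_1^B(C/I,k)=0$, and $C/I$ is free over the
artinian ring $B$. It is non-zero because the $f_\nu$ vanish at $Q$, and it is
annihilated by $a$. Hence $a=0$ in $B$. The proof of the corollary is
unchanged.
\end{proof}

\begin{remark}
Theorem \ref{hyp} applies, for instance, to the singularities
$xy=z^2-t^{2r}$ with $r\ge2$ in characteristic different from $2$. Their
exceptional curves have normal bundle $\cO\oplus\cO(-2)$, whose $H^1$ does not
vanish. For the deformation theory of such resolutions over $\mathbb C$ see
\cite{Friedman} and \cite{FL}.
\end{remark}

\end{document}
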